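\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}

\begin{document}
\title[Positive Schur coefficients of Macdonald polynomials]{Positive formulae for Schur coefficients of Macdonald polynomials at $t=q^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haglund conjectured that the coefficient of $s_\la$ in $J_\mu(X;q,q^k)/(1-q)^{|\mu|}$ lies in $\mathbb N[q]$. We prove this for every partition $\mu$, every $k\geq1$ and every $\la$ not containing $(2,2,2,1)$, and we show that these coefficients are symmetric and unimodal. The following results are obtained:
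(i) an iterative formula for the Schur coefficients, which removes the first column of $\la$;
(ii) a subtraction-free formula when $\la$ has at most two parts greater than one;
(iii) a positive expansion of Macdonald polynomials in three variables in terms of the characters of a complete intersection of $2k-1$ quadrics.
The conjecture for arbitrary $\la$ is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Murnaghan-Nakayama rule of the Hecke algebra $\mathcal H_n$ computes its irreducible characters by adding generalized border strips \cite{Ram}. Jing and Liu \cite{JL} extended the rule to Macdonald polynomials and asked for a representation theoretic meaning of the extension. Iterating their rule gives the values of a trace on $\mathcal H_n$. Up to a common factor, the weights of this trace are the coefficients of the integral form $J_\mu(X;q,t)$ in the ordinary Schur basis (see Section \ref{s:hecke}). Their question thus leads to the positivity of these coefficients.

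The expansion of $J_\mu$ in the modified Schur functions gives the $(q,t)$-Kostka polynomials, which are positive by Haiman's theorem \cite{Hai}. Its expansion in ordinary Schur functions has signs. Haglund conjectured (see \cite{Y1,Y2,Bh}) that the signs disappear when $t$ is a power of $q$: for all $\la,\mu\vdash n$ and all integers $k\geq1$,
\begin{equation}\label{e:conj}
\frac{\langle J_\mu(X;q,q^k),s_\la\rangle}{(1-q)^n}\in\mathbb N[q].
\end{equation}
Equivalently, the normalized trace is the graded character of an $\mathcal H_n$-module.

The analogue of \eqref{e:conj} for monomial coefficients follows from the formula of Haglund, Haiman and Loehr \cite{HHL}. Yoo \cite{Y1,Y2} proved \eqref{e:conj} for one-row and two-column shapes $\mu$ and in certain hook cases. Bhattacharya \cite{Bh} treated the pairs of multiplicity one, where the coefficient is a product. For $k=2$, He \cite{He} obtained numerical positivity from spherical functions over finite fields. The Jack limit was studied by Alexandersson, Haglund and Wang \cite{AHW}, and related expansions of $J_\mu$ appear in \cite{HW,HKOY}.

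Our main result places no condition on $\mu$ or $k$. In the range it covers, the coefficients have unbounded multiplicity and are given by sums.

\begin{thm}\label{t:main}
Let $\la,\mu\vdash n$ and $k\geq1$. If $\la\not\supset(2,2,2,1)$, then the left side of \eqref{e:conj} is a polynomial in $q$ whose coefficients are nonnegative integers and form a symmetric unimodal sequence.
\end{thm}

The hypothesis says that $\la_3\leq1$ or $l(\la)\leq3$. In particular, Haglund's conjecture is true for Macdonald polynomials in three variables. In both cases we express the coefficient explicitly as a character of $SL_2$. In three variables, for instance, we show that for $\mu=(a+b,b)$ and up to a power of $q^{1/2}$,
\begin{equation}
\frac{J_\mu(x_1,x_2,x_3;q,q^k)}{(1-q)^{|\mu|}}=[a]!\,[b]!\sum_{m=0}^{\min(a,b)}\psi_m\,(x_1x_2x_3)^m\,R_{a-m,b-m}.
\end{equation}
Here the $\psi_m$ are products of quantum integers and binomial coefficients, and the $R_{a,b}$ are the characters of the homogeneous components of a complete intersection, defined in Section \ref{s:three}.

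We fall short of the whole conjecture. Both of our arguments reduce a sum over partitions to a sum over one parameter, and we do not know how to replace this step for general $\la$.

The paper is organized as follows. Section 2 fixes notation and states the product formula of Carlsson, Nekrasov and Okounkov. Section 3 derives from it an iterative formula for the Schur coefficients (Theorem \ref{t:ite}). Section 4 treats the case $\la_3\leq1$ (Theorem \ref{t:two}). Section 5 treats the case $l(\la)\leq3$ (Theorem \ref{t:three}) and completes the proof of Theorem \ref{t:main}. Section 6 gives examples and the connection with the Hecke algebra.

\section{Macdonald polynomials and quantum integers}
Our conventions for symmetric functions are those of \cite[Chaps. I, VI]{Mac}.

\subsection{Partitions and Macdonald polynomials}
For a partition $\mu$ and any square $s=(i,j)$, not necessarily in $\mu$, put
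\[
a_\mu(s)=\mu_i-j,\qquad l_\mu(s)=\mu'_j-i.
\]
Let $n(\mu)=\sum_{s\in\mu}l_\mu(s)$. The integral form is $J_\mu=c_\mu(q,t)P_\mu=c'_\mu(q,t)Q_\mu$, where
\[
c_\mu(q,t)=\prod_{s\in\mu}(1-q^{a_\mu(s)}t^{l_\mu(s)+1}),\qquad
c'_\mu(q,t)=\prod_{s\in\mu}(1-q^{a_\mu(s)+1}t^{l_\mu(s)}).
\]
The bases $P_\mu$ and $Q_\mu$ are dual for Macdonald's inner product $\langle\ ,\ \rangle_{q,t}$, and the Schur functions are orthonormal for the Hall inner product $\langle\ ,\ \rangle$.

We write $f(A)$ for the $\la$-ring evaluation of $f$ at $A$, and $\Omega(A)=\sum_{j\geq0}h_j(A)$. Thus
\begin{equation}\label{e:row}
J_{(d)}(X)=(q;q)_d\,h_d\Big(\frac{1-t}{1-q}X\Big).
\end{equation}
In $N$ variables, $P_\mu=0$ if $l(\mu)>N$, and
\begin{equation}\label{e:det}
P_{\mu+(1^N)}=e_NP_\mu,\qquad P_{(b^{N-1})}(x_1,\dots,x_N)=e_N^b\,P_{(b)}(x_1^{-1},\dots,x_N^{-1}).
\end{equation}

The next formula is \cite[Theorem 1]{CNO}, written in Macdonald's normalization.

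\begin{thm}[Carlsson-Nekrasov-Okounkov]\label{t:CNO}
For partitions $\mu,\rho$ and an indeterminate $u$,
\begin{multline*}
\Big\langle \Omega\Big(\frac{1-uq/t}{1-q}X\Big)J_\mu\Big(X+\frac{t-t/u}{1-t}\Big),\,J_\rho(X)\Big\rangle_{q,t}\\
=(-t/u)^{|\mu|}q^{n(\mu')}t^{n(\rho)}
\prod_{s\in\mu}\big(1-uq^{a_\rho(s)+1}t^{l_\mu(s)}\big)
\prod_{s\in\rho}\big(1-uq^{-a_\mu(s)}t^{-l_\rho(s)-1}\big).
\end{multline*}
\end{thm}

At $u=1$ this is the product formula for $Q_{\rho/\mu}(\frac{1-q/t}{1-t})$ on which the explicit rule of \cite{JL} is based.

\subsection{Quantum integers}
From now on $t=q^k$ with $k\geq1$, and $q=v^2$. For $x\in\mathbb Z$ and $m\geq0$ set
\[
[x]=\frac{v^x-v^{-x}}{v-v^{-1}},\qquad [x]_m=[x][x-1]\cdots[x-m+1],\qquad [m]!=[m]_m,\qquad \qb xm=\frac{[x]_m}{[m]!}.
\]
A binomial coefficient with negative lower entry is zero. We have $1-q^x=(1-q)v^{x-1}[x]$, and
\begin{align}
[A+y][B+y]&=[A][B]+[y][A+B+y],\label{e:id1}\\
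[m+c][x]-[m][x+c]&=[c][x-m].\label{e:id2}
\end{align}

Let $\R$ be the set of $\mathbb N$-linear combinations of $[1],[2],\dots$. These are the characters of the finite-dimensional $SL_2$-modules, and $[m]$ is the character of the irreducible module $V_m$ of dimension $m$. So $\R$ is closed under sums and products, and it contains $\qb xm$ for $x\geq0$. We call a symmetric function \emph{$\R$-positive} if its Schur coefficients lie in $\R$. Products of $\R$-positive functions are $\R$-positive. For $m\geq0$, the functions $h_j([m]X)$ and $e_j([m]X)$ are $\R$-positive, as they are characters of symmetric and exterior powers of $V\otimes V_m$.

For $\mu\vdash n$ define
\[
\eta_\mu=\prod_{s\in\mu}[a_\mu(s)+kl_\mu(s)+k],\qquad \eta'_\mu=\prod_{s\in\mu}[a_\mu(s)+kl_\mu(s)+1],
\]
and $\epsilon(\mu)=n(\mu')+k\,n(\mu)+(k-1)n$. Then $c_\mu(q,q^k)=(1-q)^nv^{\epsilon(\mu)}\eta_\mu$. Our object of study is
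\begin{equation}\label{e:H}
H_{\mu\la}=\eta_\mu\langle P_\mu,s_\la\rangle=v^{-\epsilon(\mu)}\frac{\langle J_\mu,s_\la\rangle}{(1-q)^n}.
\end{equation}

\begin{lem}\label{t:R}
If $H_{\mu\la}\in\R$, then the conclusion of Theorem \ref{t:main} holds for $\la,\mu,k$.
\end{lem}
\begin{proof}
The Schur coefficients of $J_\mu(X;q,t)$ lie in $\mathbb Z[q,t]$. Hence $v^{\epsilon(\mu)}H_{\mu\la}$ is a rational function of $q$ with no pole at $0$. Since it is a Laurent polynomial in $v$, it is a polynomial in $q$. The integers $m$ for which $[m]$ occurs in $H_{\mu\la}$ therefore have the same parity. A sum of such $[m]$ is symmetric and unimodal.
\end{proof}

\section{An iterative formula for the Schur coefficients}
\subsection{Removing the first column}
For integers $r$ and $K\geq0$ define
\begin{gather}
N^r_{\mu\rho}=\prod_{s\in\mu}[a_\rho(s)+1+k\,l_\mu(s)+k-r]\prod_{s\in\rho}[a_\mu(s)+k\,l_\rho(s)+r],\label{e:N}\\
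\Phi^r_{\mu,K}=\sum_{\rho\vdash K}\frac{N^r_{\mu\rho}}{\eta'_\rho}P_\rho .\label{e:Phi}
\end{gather}
We put $\Phi^r_{\mu,K}=0$ for $K<0$.

\begin{prop}\label{t:Phi}
Let $\mu\vdash n$. The component of degree $K$ of
\[
\Omega\Big(\frac{1-q^{1-r}}{1-q}X\Big)J_\mu\Big(X+\frac{q^k-q^r}{1-q^k}\Big)
\]
equals $(-1)^{n-K}(1-q)^nv^{\epsilon(\mu)+r(n-K)}\Phi^r_{\mu,K}$.
\end{prop}
\begin{proof}
Take $u=q^{k-r}$ in Theorem \ref{t:CNO}. Dividing its right side by $c'_\rho(q,q^k)$ gives the coefficient of $P_\rho$. We convert the factors by
\[
1-q^x=(1-q)v^{x-1}[x],\qquad 1-q^{-x}=-(1-q)v^{-x-1}[x].
\]
For $\rho\vdash K$ the result is $(-1)^{n+K}(1-q)^nv^{z}N^r_{\mu\rho}/\eta'_\rho$, where
\begin{align*}
z={}&2rn+2n(\mu')+2k\,n(\rho)+\sum_{s\in\mu}\big(a_\rho(s)+k\,l_\mu(s)+k-r\big)\\
&-\sum_{s\in\rho}\big(a_\mu(s)+k\,l_\rho(s)+r+1\big)-n(\rho')-k\,n(\rho).
\end{align*}
Summing along rows gives
\[
\sum_{s\in\mu}a_\rho(s)-\sum_{s\in\rho}a_\mu(s)=\sum_i\binom{\rho_i+1}2-\sum_i\binom{\mu_i+1}2=n(\rho')+K-n(\mu')-n .
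\]
Therefore $z=\epsilon(\mu)+r(n-K)$.
\end{proof}

\begin{thm}\label{t:ite}
Let $\la,\mu\vdash n$. Let $\kappa\vdash K$ be obtained from $\la$ by deleting its first column. Then
\begin{equation}\label{e:ite}
H_{\mu\la}=\langle\Phi^0_{\mu,K},s_\kappa\rangle=\sum_{\rho\vdash K}\frac{N^0_{\mu\rho}}{\eta_\rho\eta'_\rho}H_{\rho\kappa}.
\end{equation}
\end{thm}
\begin{proof}
For $r=0$ the function in Proposition \ref{t:Phi} is $\Omega(X)J_\mu(X-1)$. By adjointness,
\[
\langle\Omega(X)J_\mu(X-1),s_\kappa\rangle=\langle J_\mu,\Omega(-X)s_\kappa(X+1)\rangle .
\]
Put $m=n-K=l(\la)$. The component of degree $n$ of $\Omega(-X)s_\kappa(X+1)$ is
\[
\sum_{j\geq0}(-1)^{m+j}e_{m+j}\,s_{\kappa/(j)}=(-1)^ms_\la,
\]
by expansion of the dual Jacobi-Trudi determinant along its first row. Now compare with Proposition \ref{t:Phi} and \eqref{e:H}.
\end{proof}

The terms of \eqref{e:ite} are rational functions, so the formula does not yet give positivity.

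\subsection{The case of one row}
\begin{prop}\label{t:onerow}
For $d\geq0$ and $1\leq r\leq k$,
\begin{equation}\label{e:onerow}
\Phi^r_{(d),K}=[d]!\sum_{j=0}^{K}\qb{k-r}{d-j}\,e_{K-j}([r-1]X)\,h_j([k]X).
\end{equation}
In particular $\Phi^r_{(d),K}$ is $\R$-positive.
\end{prop}
\begin{proof}
We have
\[
\frac{1-q^{1-r}}{1-q}=-v^{-r}[r-1],\qquad \frac{1-q^k}{1-q}=v^{k-1}[k],\qquad \frac{q^k-q^r}{1-q}=-v^{k+r-1}[k-r].
\]
By \eqref{e:row}, the function in Proposition \ref{t:Phi} for $\mu=(d)$ is
\[
(q;q)_d\,\Omega(-v^{-r}[r-1]X)\,h_d\big(v^{k-1}[k]X-v^{k+r-1}[k-r]\big).
\]
Its component of degree $K$ is
\[
(-1)^{d-K}(q;q)_d\,v^{(k-1)d+r(d-K)}\sum_je_{d-j}([k-r])\,e_{K-j}([r-1]X)\,h_j([k]X).
\]
Finally $e_{d-j}([k-r])=\qb{k-r}{d-j}$, $(q;q)_d=(1-q)^dv^{\binom d2}[d]!$ and $\epsilon((d))=\binom d2+(k-1)d$.
\end{proof}

\section{Partitions with at most two parts greater than one}
Suppose that $\la_3\leq1$. The partition $\kappa=(\kappa_1,\kappa_2)$ of Theorem \ref{t:ite} has at most two parts, so $\langle\Phi^0_{\mu,K},s_\kappa\rangle$ can be computed in two variables. Throughout this section $X=x_1+x_2$.

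If $\mu=(n)$, then $\eta_\mu P_\mu=[n]!\,h_n([k]X)$ by \eqref{e:row}, and this is $\R$-positive in any number of variables. We therefore assume $\mu_2\geq1$, and put
\[
d=\mu_1-\mu_2,\qquad y_j=k(\mu'_j-1)-j+1\quad(1\leq j\leq\mu_2),\qquad
C_\mu=\prod_{j=1}^{\mu_3}\prod_{e=1}^{\mu'_j-2}[ke-j+1].
\]
If $\mu_3>k$, the factor with $j=k+1$, $e=1$ vanishes and $C_\mu=0$. If $\mu_3\leq k$, every $ke-j+1$ is positive and $C_\mu\in\R$.

\subsection{Column operators}
For $y\in\mathbb Z$ let $\D_y$ be the linear operator on symmetric polynomials in $x_1,x_2$ given by
\[
\D_yP_\rho=[\rho_1+k+y][\rho_2+y]\,P_\rho .
\]
These are normalized Macdonald operators, and they commute with one another.

\begin{lem}\label{t:cols}
We have $\Phi^0_{\mu,K}=C_\mu\,\D_{y_1}\D_{y_2}\cdots\D_{y_{\mu_2}}\,\Phi^{\mu_2}_{(d),K}$.
\end{lem}
\begin{proof}
Let $l(\rho)\leq2$. The square $(i,j)\in\mu$ contributes $[\rho_i-j+1+k(\mu'_j-i+1)]$ to $N^0_{\mu\rho}$.

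For $j\leq\mu_2$, the squares $(1,j)$ and $(2,j)$ together give $[\rho_1+k+y_j][\rho_2+y_j]$. The squares with $i\geq3$ give $C_\mu$. A square $(1,j)$ with $j>\mu_2$ gives the same factor as the square $(1,j-\mu_2)$ of $(d)$ does in $N^{\mu_2}_{(d)\rho}$.

Finally, $a_\mu(s)=a_{(d)}(s)+\mu_2$ for $s$ in the first two rows. Hence the squares of $\rho$ contribute equally to $N^0_{\mu\rho}$ and $N^{\mu_2}_{(d)\rho}$.
\end{proof}

The next lemma is the key step. It exhibits a family on which all the $\D_y$ act by bidiagonal matrices with polynomial entries. The device is a Newton expansion in one quadratic variable, of the kind that underlies Bailey's lemma.

\begin{lem}\label{t:bidiag}
Put $\Psi_i=(x_1x_2)^i\,\Phi^{\mu_2-i}_{(d),K-2i}$ for $i\geq0$. Then for all $y\in\mathbb Z$,
\begin{equation}\label{e:bidiag}
\D_y\Psi_i=[y+i][y+K+k-i]\,\Psi_i+[\mu_2-1-i][\mu_1+k-1-i]\,\Psi_{i+1}.
\end{equation}
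\end{lem}
\begin{proof}
By \eqref{e:det}, $\D_y(x_1x_2f)=x_1x_2\,\D_{y+1}f$. By \eqref{e:id1}, on polynomials of degree $K'$ we have
\[
\D_y=\D_0+[y][y+K'+k].
\]
It therefore suffices to prove
\begin{equation}\label{e:peel}
\D_0\Phi^r_{(d),K'}=[r-1][d+k+r-1]\,x_1x_2\,\Phi^{r-1}_{(d),K'-2}
\end{equation}
and then to take $r=\mu_2-i$ and $K'=K-2i$.

The operator $\D_0$ kills $P_\rho$ when $\rho_2=0$. Otherwise write $\rho=\bar\rho+(1,1)$. Then $P_\rho=x_1x_2P_{\bar\rho}$ and $\eta'_\rho=[\rho_1+k][\rho_2]\,\eta'_{\bar\rho}$. In $N^r_{(d)\rho}$, the two squares in the first column of $\rho$ contribute $[d+k+r-1]$ and $[r-1]$. The remaining factors are those of $N^{r-1}_{(d)\bar\rho}$. This proves \eqref{e:peel}.
\end{proof}

\subsection{A positive formula}
Let $p=\min(k,\mu_2)$ and $i_0=\mu_2-p$. For $i\geq i_0$ define
\begin{equation}\label{e:W}
W_i=\sum_{\substack{S\subset\{1,\dots,p\}\\|S|=i-i_0}}\ \prod_{\substack{1\leq j\leq p\\ j\notin S}}[y_j+i_j][y_j+K+k-i_j],
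\qquad i_j=i_0+\#\{s\in S:s<j\}.
\end{equation}

\begin{thm}\label{t:two}
Let $\la,\mu\vdash n$ with $\la_3\leq1$ and $\mu_2\geq1$. If $\mu_3>k$, then $H_{\mu\la}=0$. Otherwise
\begin{equation}\label{e:two}
H_{\mu\la}=C_\mu\sum_{i=i_0}^{\min(\mu_2-1,\,\kappa_2)}[\mu_2-1]_i\,[\mu_1+k-1]_i\,W_i\,
\big\langle\Phi^{\mu_2-i}_{(d),K-2i},\,s_{(\kappa_1-i,\kappa_2-i)}\big\rangle,
\end{equation}
where $\Phi^{\mu_2-i}_{(d),K-2i}$ is given by \eqref{e:onerow}. Every factor in \eqref{e:two} lies in $\R$, so $H_{\mu\la}\in\R$.
\end{thm}
\begin{proof}
By Theorem \ref{t:ite} and Lemma \ref{t:cols}, $H_{\mu\la}$ is the coefficient of $s_\kappa$ in $C_\mu\prod_j\D_{y_j}\Psi_0$. This gives the first assertion. Assume that $\mu_3\leq k$.

We first apply the operators with $k<j\leq\mu_2$, in increasing order of $j$. There are $i_0$ of them. These columns have length two, so their parameters $y_j$ are $0,-1,\dots,1-i_0$. When $\D_{-i}$ acts on $\Psi_i$, the first term of \eqref{e:bidiag} vanishes. The result is therefore
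\[
[\mu_2-1]_{i_0}[\mu_1+k-1]_{i_0}\Psi_{i_0}.
\]

Next we apply $\D_{y_1},\dots,\D_{y_p}$ in this order. Let $S$ record the steps at which the second term of \eqref{e:bidiag} is chosen. We obtain
\[
\prod_j\D_{y_j}\Psi_0=\sum_{i\geq i_0}[\mu_2-1]_i[\mu_1+k-1]_i\,W_i\,\Psi_i .
\]
The terms with $i\geq\mu_2$ vanish. The terms with $i>\kappa_2$ do not contain $s_\kappa$. This proves \eqref{e:two}.

For $j\leq p$ we have $y_j\geq k-j+1\geq1$. Also $0\leq i_j\leq i\leq\kappa_2\leq K$. Hence all the quantum integers in \eqref{e:W} have positive arguments. Since $i_0\leq i\leq\mu_2-1$, we have $1\leq\mu_2-i\leq k$, and Proposition \ref{t:onerow} applies to the last factor of \eqref{e:two}.
\end{proof}

\section{Partitions with at most three parts}\label{s:three}
The argument in this section works in $N\geq3$ variables for the shapes
\[
\sigma(a,b)=(a+b,b^{N-2}),\qquad a,b\geq0 .
\]
When $N=3$ these are all the shapes with at most two rows. Let $X=x_1+\cdots+x_N$, and let $X^*$ be the alphabet of the $N$ monomials of $e_{N-1}(X)$. For $x\in\mathbb Z$ put
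\[
g_x=\frac{[x+1][x+2]\cdots[x+k-1]}{[k-1]!}.
\]
Thus $g_x=\qb{x+k-1}{x}$ for $x\geq0$, and $g_x=0$ for $-k<x<0$. Define
\[
G_{a,b}=h_a([k]X)\,h_b([k]X^*),\qquad \widehat P_{a,b}=g_ag_b\,P_{\sigma(a,b)},
\]
with $G_{a,b}=0$ if $a<0$ or $b<0$. By \eqref{e:row} and \eqref{e:det},
\[
h_a([k]X)=g_aP_{(a)},\qquad h_b([k]X^*)=g_bP_{(b^{N-1})}.
\]

\subsection{An inversion of the Pieri rule}
Inversions of this kind are known \cite{Br,PRZ,LS}. We give a short proof of the form that we need.

\begin{lem}\label{t:pieri}
With $E=a+b+(N-1)k$,
\[
G_{a,b}=\sum_{i=0}^{\min(a,b)}\frac{g_i\,g_{E-i}}{g_{E-2i}}\,e_N^i\,\widehat P_{a-i,b-i}.
\]
\end{lem}
\begin{proof}
Adding a horizontal strip of size $a$ to $(b^{N-1})$ within $N$ rows gives the shapes $\nu=(a+b-i,b^{N-2},i)$ with $0\leq i\leq\min(a,b)$. We have $P_\nu=e_N^iP_{\sigma(a-i,b-i)}$.

Attach the weight $[a'+kl'+k]/[a'+kl'+1]$ to a square with arm $a'$ and leg $l'$. By the Pieri rule \cite[VI (6.24)(i)]{Mac}, the coefficient of $P_\nu$ in $h_a([k]X)P_{(b^{N-1})}$ is the product of the weights of the squares of $\nu$ in the columns that meet the strip, divided by the same product for $(b^{N-1})$.

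The columns $j>b$ give $g_{a-i}$. A column $j\leq i$ gives
\[
\frac{[i-j+k]}{[i-j+1]}\cdot\frac{[b-j+1]}{[b-j+k]}\cdot\frac{[E-i-j+k]}{[E-i-j+1]} .
\]
The product over $j\leq i$ is $g_i\,(g_{b-i}/g_b)\,(g_{E-i}/g_{E-2i})$. Multiplying by $g_b$ gives the lemma.
\end{proof}

Fix $a,b$ and put $D=a+b+(N-2)k$ and $L=D+2k$. Define
\[
Y_i=(-1)^i\qb ki\frac{[L-2i]}{[L]}\,\frac{[L]_i}{[L-k-1]_i}\quad(0\leq i\leq k),\qquad Y(w)=\sum_{i=0}^kY_iw^i .
\]

\begin{lem}\label{t:inv}
We have $\widehat P_{a,b}=\sum_{i=0}^kY_i\,e_N^i\,G_{a-i,b-i}$.
\end{lem}
\begin{proof}
Expand the right side by Lemma \ref{t:pieri}. The coefficient of $\widehat P_{a,b}$ is $1$. For $1\leq m\leq\min(a,b)$, the coefficient of $e_N^m\widehat P_{a-m,b-m}$ is
\begin{equation}\label{e:dd}
\frac1{g_{E-2m}}\sum_{i=0}^kY_i\,g_{m-i}\,g_{E-m-i}.
\end{equation}
The terms with $i>m$ may be included because $g_{m-i}=0$ for them.

Let $\xi_i=[i][L-i]$. Since $L=E+k$, identity \eqref{e:id1} gives
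\[
[k-1]!^2\,g_{m-i}\,g_{E-m-i}=\prod_{s=1}^{k-1}[m+s-i][L-m-s-i]=\prod_{s=1}^{k-1}\big([m+s][L-m-s]-\xi_i\big).
\]
This is a polynomial of degree $k-1$ in $\xi_i$. On the other hand $\xi_i-\xi_j=[i-j][L-i-j]$, so $\xi_0,\dots,\xi_k$ are distinct and
\[
\prod_{j\neq i}(\xi_i-\xi_j)=(-1)^{k-i}[i]!\,[k-i]!\,\frac{[L-i]_{k+1}}{[L-2i]} .
\]
Thus $Y_i$ is a constant multiple of $\prod_{j\neq i}(\xi_i-\xi_j)^{-1}$. Up to a constant, \eqref{e:dd} is a divided difference of order $k$ of a polynomial of degree $k-1$, and it vanishes.
\end{proof}

The coefficients $Y_i$ alternate in sign. The next lemma collects all the signs into one factor,
\[
\Delta(w)=\prod_{j=1-k}^{k-1}(1-q^jw)=\sum_{j}(-1)^j\qb{2k-1}jw^j .
\]

\begin{lem}\label{t:euler}
Put $\psi_0=[D+k-1]_b$, and for $1\leq m\leq\min(a,b)$ put
\[
\psi_m=\qb{k+m-2}{m}\,[D-2m+1]\,[D]_{m-1}\,[D+k-1-m]_{b-m}.
\]
Then each $\psi_m$ lies in $\R$, and
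\[
[D+k-1]_b\,Y(w)\equiv\Delta(w)\sum_{m=0}^{\min(a,b)}\psi_mw^m\pmod{w^{\min(a,b)+1}} .
\]
\end{lem}
\begin{proof}
The first assertion holds because $D>a+b\geq2m$.

For the second, regard $v^D$ for a moment as an indeterminate. Heine's transformation \cite[(III.3)]{GR} gives
\[
(z;q)_{2k-1}\;{}_2\phi_1(q^k,q^{-D};q^{1-D-k};q,z)={}_2\phi_1(q^{1-D-2k},q^{1-k};q^{1-D-k};q,q^{2k-1}z).
\]
With $w=q^{k-1}z$ this reads $\Delta(w)\sum_{m\geq0}\gamma_mw^m=\sum_{i=0}^{k-1}Z_iw^i$, where
\[
\gamma_m=g_m\frac{[D]_m}{[D+k-1]_m},\qquad Z_i=(-1)^i\qb{k-1}i\frac{[L-1]_i}{[L-k-1]_i}.
\]
Modulo $w^{\min(a,b)+1}$ we may restore the value of $D$, since no denominator vanishes.

Multiply both sides by $1-w$, and put $Z_{-1}=Z_k=0$. By \eqref{e:id2},
\[
[k-i][L-i]+[i][L-k-i]=[k][L-2i],
\]
which gives $Z_i-Z_{i-1}=Y_i$. Again by \eqref{e:id2},
\[
[k+m-1][D-m+1]-[m][D+k-m]=[k-1][D-2m+1],
\]
which gives, for $m\geq1$,
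\[
\gamma_m-\gamma_{m-1}=\qb{k+m-2}{m}[D-2m+1]\frac{[D]_{m-1}}{[D+k-1]_m}=\frac{\psi_m}{[D+k-1]_b}. \qedhere
\]
\end{proof}

\subsection{A complete intersection}
The factor $\Delta(w)$ is accounted for by a Koszul complex. Define
\[
R_{a,b}=\sum_{j}(-1)^j\qb{2k-1}j\,e_N^j\,G_{a-j,b-j}.
\]
For $N=3$, the variety in the next proof is the multicone over the space of quasi-maps of degree $(k-1,k-1)$ from $\mathbb P^1$ to the flag variety; compare \cite{BF}.

\begin{lem}\label{t:CI}
The symmetric polynomial $R_{a,b}$ is $\R$-positive.
\end{lem}
\begin{proof}
Let $V=\mathbb C^N$ and consider the bigraded $GL(V)\times SL_2$-algebra
\[
A=\operatorname{Sym}\big(V\otimes V_k\ \oplus\ \textstyle\bigwedge^{N-1}V\otimes V_k\big).
\]
Its component of bidegree $(a,b)$ has character $G_{a,b}$. We view $A$ as the ring of functions on pairs $(f,f')$ of $N$-tuples of binary forms of degree $k-1$. The $2k-1$ coefficients of the form $\sum_if_if'_i$ span a submodule $\det V\otimes V_{2k-1}$ in bidegree $(1,1)$. We claim that they form a regular sequence.

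It suffices to show that their zero locus has dimension at most $2Nk-(2k-1)$. The part with $f=0$ has dimension $Nk$, which is within this bound.

The tuples $f\neq0$ whose greatest common divisor $\phi$ has degree $j$ form a set of dimension at most $j+N(k-j)$. The entries of $f/\phi$ have degree $e=k-1-j$ and no common zero. If $e\geq1$, two general linear combinations of them are coprime, and so generate all forms of degree at least $2e-1$. Hence the image of $f'\mapsto\sum_if_if_i'$ consists of all multiples of $\phi$ of degree $2k-2$. The same is clear when $e=0$. This map therefore has rank $2k-1-j$, and the corresponding part of the zero locus has dimension at most
\[
j+N(k-j)+Nk-(2k-1-j)=2Nk-(2k-1)-(N-2)j .
\]
This proves the claim.

The Koszul complex of the $2k-1$ quadrics is thus an equivariant resolution of the quotient ring. So $R_{a,b}$ is the character of the component of bidegree $(a,b)$ of that ring, which is a $GL(V)\times SL_2$-module.
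\end{proof}

\subsection{A positive expansion}
\begin{thm}\label{t:three}
Let $N\geq3$ and $\sigma=\sigma(a,b)$. In $N$ variables,
\begin{equation}\label{e:three}
\eta_\sigma P_\sigma=[a]!\,[b]!\prod_{l=2}^{N-2}[lk+b-1]_b\ \sum_{m=0}^{\min(a,b)}\psi_m\,e_N^m\,R_{a-m,b-m}.
\end{equation}
Consequently $H_{\mu\la}\in\R$ whenever $l(\la)\leq N$ and $\mu_2=\mu_{N-1}$.
\end{thm}
\begin{proof}
Row $1$ of $\sigma$ contributes $[a]!\,g_a\,[D+k-1]_b$ to $\eta_\sigma$. Row $N-1$ contributes $[b]!\,g_b$. The rows in between contribute $\prod_{l=2}^{N-2}[lk+b-1]_b$. So \eqref{e:three} is equivalent to
\[
[D+k-1]_b\,\widehat P_{a,b}=\sum_m\psi_m\,e_N^m\,R_{a-m,b-m}.
\]
This follows from Lemmas \ref{t:inv} and \ref{t:euler} by replacing $w^i$ with $e_N^iG_{a-i,b-i}$, which is zero for $i>\min(a,b)$. By Lemmas \ref{t:euler} and \ref{t:CI}, the right side of \eqref{e:three} is $\R$-positive.

Now let $l(\la)\leq N$ and $\mu_2=\mu_{N-1}$. We can compute $H_{\mu\la}$ in $N$ variables. If $l(\mu)>N$ it is zero. Otherwise $\mu=\sigma+(c^N)$, where $c=\mu_N$ and $\sigma=\sigma(\mu_1-\mu_2,\mu_2-c)$. Then $P_\mu=e_N^cP_\sigma$. Moreover $\eta_\mu/\eta_\sigma$ is the product of the factors of $\eta_\mu$ that come from the first $c$ columns, so it lies in $\R$.
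\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\la\not\supset(2,2,2,1)$, then $\la_3\leq1$ or $l(\la)\leq3$. In the first case $H_{\mu\la}\in\R$ by Theorem \ref{t:two}, or by \eqref{e:row} when $\mu$ has one row. In the second case $H_{\mu\la}\in\R$ by Theorem \ref{t:three} with $N=3$, where the condition $\mu_2=\mu_{N-1}$ is automatic. Lemma \ref{t:R} completes the proof.
\end{proof}

\section{Special cases and the Hecke algebra}\label{s:hecke}
\subsection{Two examples}
\begin{exmp}
Let $\mu=(3,3)$, $\la=(2,2,1,1)$ and $k=2$. Then $\kappa=(1,1)$, $K=2$, $d=0$, $p=2$, $i_0=1$ and $(y_1,y_2)=(2,1)$. Only $i=1$ occurs in \eqref{e:two}, with $W_1=[3][5]\cdot[2][4]$. Hence
\[
H_{\mu\la}=[2]^2[3][4]^2[5].
\]
\end{exmp}

\begin{exmp}
Let $N=3$ and $a=b=1$. Then $D=k+2$, $\psi_0=[2k+1]$ and $\psi_1=[k-1][k+1]$. Also
\[
R_{1,1}=[k]^2e_1e_2-[2k-1]e_3=[k]^2s_{21}+[k-1]^2s_{111}.
\]
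Formula \eqref{e:three} gives
\[
\eta_{21}P_{21}=[k]^2[2k+1]\,s_{21}+[k-1][k][2k]\,s_{111}.
\]
Theorem \ref{t:two} gives the same two coefficients.
\end{exmp}

\subsection{The Murnaghan-Nakayama rule}
Let $z$ be the parameter of $\mathcal H_n$. The rule of \cite{JL} multiplies $P_\mu$ by
\[
\tilde g_j=\frac1{z-1}\,h_j\Big((z-1)\frac{1-t}{1-q}X\Big).
\]
For $\rho\vdash n$, iterating the rule computes the coefficients in
\[
\tilde g_{\rho_1}\tilde g_{\rho_2}\cdots=\sum_{\mu\vdash n}\zeta^\mu_\rho(z)P_\mu .
\]
Ram's Frobenius formula \cite{Ram} states that
\[
\prod_i\frac{h_{\rho_i}((z-1)X)}{z-1}=\sum_\la\chi^\la_\rho(z)s_\la,
\]
where $\chi^\la_\rho(z)$ are the irreducible character values of $\mathcal H_n$. Since $\langle f(\frac{1-t}{1-q}X),Q_\mu\rangle_{q,t}=\langle f,Q_\mu\rangle$, at $t=q^k$ we obtain
\begin{equation}\label{e:trace}
\frac{c'_\mu(q,q^k)}{(1-q)^n}\,\zeta^\mu_\rho(z)=v^{\epsilon(\mu)}\sum_{\la\vdash n}H_{\mu\la}\,\chi^\la_\rho(z).
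\end{equation}
Haglund's conjecture says that \eqref{e:trace} is the graded character of an $\mathcal H_n$-module. Theorems \ref{t:two} and \ref{t:three} determine the multiplicity spaces of this module, as representations of $SL_2$, for all $\la\not\supset(2,2,2,1)$.

\begin{rem}
Theorem \ref{t:ite} holds for all $\la$. In two variables and in a fixed degree, any two of the operators $\D_y$ differ by a scalar, and Lemma \ref{t:bidiag} rests on this fact. It fails in more variables. A substitute for Lemma \ref{t:bidiag} in that setting would be a natural next step toward the full conjecture.
\end{rem}

\begin{thebibliography}{HKOY}
\bibitem[AHW]{AHW} P. Alexandersson, J. Haglund, G. Wang, \emph{Some conjectures on the Schur expansion of Jack polynomials}, J. Comb. 12 (2021).
\bibitem[Bh]{Bh} A. Bhattacharya, \emph{Haglund's positivity conjecture for multiplicity one pairs}, 2022.
\bibitem[BF]{BF} A. Braverman, M. Finkelberg, \emph{Weyl modules and $q$-Whittaker functions}, Math. Ann. 359 (2014).
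\bibitem[Br]{Br} D. M. Bressoud, \emph{A matrix inverse}, Proc. Amer. Math. Soc. 88 (1983).
\bibitem[CNO]{CNO} E. Carlsson, N. Nekrasov, A. Okounkov, \emph{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. 14 (2014).
\bibitem[GR]{GR} G. Gasper, M. Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge University Press, 2004.
\bibitem[HHL]{HHL} J. Haglund, M. Haiman, N. Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005).
\bibitem[HKOY]{HKOY} J. Haglund, J. S. Kim, J. Oh, M. Yoo, \emph{The $e$-expansion of integral form Macdonald polynomials}, arXiv:2610.34772.
\bibitem[HW]{HW} J. Haglund, A. T. Wilson, \emph{Macdonald polynomials and chromatic quasisymmetric functions}, Electron. J. Combin. 27 (2020).
\bibitem[Ha]{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
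\bibitem[He]{He} J. He, \emph{A characteristic map for the symmetric space of symplectic forms over a finite field}, Int. Math. Res. Not. (2022).
\bibitem[JL]{JL} N. Jing, N. Liu, \emph{A multiparametric Murnaghan-Nakayama rule for Macdonald polynomials}, arXiv:2310.15730.
\bibitem[LS]{LS} M. Lassalle, M. Schlosser, \emph{Recurrence formulas for Macdonald polynomials of type $A$}, J. Algebraic Combin. 32 (2010).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[PRZ]{PRZ} A. M. Perelomov, E. Ragoucy, Ph. Zaugg, \emph{Explicit solution of the quantum three-body Calogero-Sutherland model}, J. Phys. A 31 (1998).
\bibitem[Ra]{Ram} A. Ram, \emph{A Frobenius formula for the characters of the Hecke algebras}, Invent. Math. 106 (1991).
\bibitem[Y1]{Y1} M. Yoo, \emph{A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases}, Ann. Comb. 16 (2012).
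\bibitem[Y2]{Y2} M. Yoo, \emph{Schur coefficients of the integral form Macdonald polynomials}, Tokyo J. Math. 38 (2015).
\end{thebibliography}
\end{document}
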